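\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newcounter{counterclaim}
\renewcommand{\thecounterclaim}{(\Alph{counterclaim})}
\newtheoremstyle{claims}{\topsep}{\topsep}{}{}{\bfseries}{}{.5em}{}
\theoremstyle{claims}
\newtheorem{megaclaim}[counterclaim]{}
\newcommand{\claim}[2]{\begin{megaclaim}\label{#1} #2 \end{megaclaim}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}

\title{How many edges keep a triangle-free embedded graph from being $3$-colorable?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grötzsch's theorem fails on every closed surface other than the sphere. We show that it fails
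by only a few edges: every triangle-free graph of Euler genus~$g$ becomes $3$-colorable after
the deletion of $O(g)$ edges, which is optimal. This was known for the deletion of vertices.
More generally, any precoloring of any $k$ vertices extends to a coloring with three colors and
$O(g+k)$ monochromatic edges. It follows that Tutte's $3$-flow conjecture holds up to $O(g)$
edges for graphs of orientable genus~$g$.
\end{abstract}

\section{Introduction}\label{sec:intro}
Grötzsch~\cite{grotzsch} proved in 1959 that three colors suffice for planar graphs without
triangles. Much of the later work on this theorem asks how much room it leaves.
Thomassen~\cite{thom-many} conjectured that the number of $3$-colorings is always exponential,
and Asadi, Dvořák, Postle and Thomas~\cite{adpt} obtained the lower bound $2^{\sqrt{n/212}}$
for graphs with $n$ vertices. Dvořák and Sereni~\cite{ds} turned the conjecture into a question
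about violated constraints. They showed it to be equivalent to the following assertion:
if edges are added to a triangle-free plane graph without destroying planarity, then some
$3$-coloring of the original graph is proper on a fixed proportion of the new edges.
Thomassen~\cite{thom-counter} subsequently disproved his conjecture, and Dvořák and
Postle~\cite{dp} found examples with at most $64^{n^{0.731}}$ colorings. Thus, if every edge of
the graph must be respected, then almost all additional requests may have to be refused.

We do not improve these counting bounds. We study the opposite trade, in which the additional
constraints are imposed and we count the edges that have to be sacrificed. The two basic ways
to go beyond the hypotheses of Grötzsch's theorem without adding triangles are to prescribe
the colors of some vertices, and to replace the plane by another surface.

\begin{problem}\label{prob}
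Let $G$ be a triangle-free graph of Euler genus~$g$ in which $k$ vertices are precolored.
Can the other vertices be colored, using three colors in total, so that the number of
monochromatic edges is bounded in terms of $g$ and~$k$?
\end{problem}

The corresponding question for vertices is well understood. Kawarabayashi and
Thomassen~\cite{kt} proved that a triangle-free graph of Euler genus~$g$ can be made
$3$-colorable by deleting $O(g\log g)$ vertices, and Dvořák, Král' and
Thomas~\cite[Theorem~1.4]{dkt4} reduced this to~$O(g)$. The deleted vertices may have
arbitrarily large degrees, however. In another direction, Choi and Esperet~\cite{ce} found a
partition into two independent sets and a set inducing a graph of maximum degree~$O(g)$; this
does not bound the number of monochromatic edges either. As far as we know, no bound on the number
of edges depending on $g$ alone was available. We prove a linear one.

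\begin{theorem}\label{thm-edges}
There is a constant $c$ such that every triangle-free graph of Euler genus~$g$ has a set of at
most $cg$ edges whose deletion leaves a $3$-colorable graph.
\end{theorem}

This is a special case of our main result, which answers Problem~\ref{prob} and also permits
non-contractible triangles.

\begin{theorem}\label{thm-main}
There is a constant $c$ with the following property. Let $G$ be a graph embedded in a closed
surface of Euler genus~$g$ with no contractible triangle, and let $X\subseteq V(G)$. Every map
$X\to\{1,2,3\}$ extends to a map $V(G)\to\{1,2,3\}$ under which at most $c(g+\abs{X})$ edges
are monochromatic.
\end{theorem}

Nothing is assumed about the degrees of the vertices of~$X$ or the distances between them.
Both terms of the bound are needed. The Grötzsch graph embeds in the projective plane, so the
disjoint union of $g$ copies of it has Euler genus at most~$g$ and requires $g$ monochromatic
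edges. Similarly, $t$ disjoint copies of $K_{1,3}$, each with its leaves precolored with three
different colors, require $t$ such edges.

Theorem~\ref{thm-edges} implies that a $3$-colorable subgraph with the maximum number of edges
can be found in polynomial time in triangle-free graphs on a fixed surface: it suffices to
try all sets of at most $cg$ edges, using the algorithm of Dvořák, Král' and Thomas~\cite{dkt7}.
Theorem~\ref{thm-main} also has a consequence for the dual form of Grötzsch's theorem. Tutte
conjectured that every $4$-edge-connected graph has a nowhere-zero $3$-flow. This is known for
$6$-edge-connected graphs~\cite{ltwz}, and every $3$-edge-connected graph has a $3$-flow
that vanishes on at most one sixth of its edges~\cite{support}.

\begin{corollary}\label{cor-flow}
There is a constant $c'$ such that every $4$-edge-connected multigraph of orientable
genus~$\gamma$ has a $3$-flow that vanishes on at most $c'\gamma$ edges.
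\end{corollary}

The order of this bound cannot be improved without proving Tutte's conjecture. Indeed, $t$
copies of a counterexample glued at one vertex would form a $4$-edge-connected graph of genus
$O(t)$ in which every $3$-flow has at least $t$ zeros.

Let us explain where the difficulty lies. The usual treatment of a $4$-face is to identify two
opposite vertices. This merges edges, and after many such steps a single monochromatic edge of
the reduced graph can stand for arbitrarily many edges of the original one. We can therefore
use this reduction only where no edge is sacrificed. Our substitute is
Lemma~\ref{lemma-quad}, which deals with graphs in which nearly all faces are $4$-faces.
There we give one color to an inclusion-wise minimal independent set that meets all odd
cycles avoiding the precolored vertices. This set may be large, but linear algebra over
$\mathrm{GF}(2)$ shows that it behaves like $O(g+\abs{X})$ vertices. What remains is a list
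coloring problem in a bipartite graph, which is solved by counting edges.

A theorem of Dvořák, Král' and Thomas provides a subgraph to which Lemma~\ref{lemma-quad}
applies, and into whose faces all \emph{proper} colorings extend. It gives no information
about a face with a monochromatic edge on its boundary. We treat such faces directly when they
are disks. For the other faces, we show that either their boundaries can be colored properly in
advance, or these boundaries contain a subgraph along which the surface can be cut at a cost
proportional to the resulting simplification.

Section~\ref{sec:aux} collects the results that we quote. Section~\ref{sec:disk} treats the
disk, and Section~\ref{sec:quad} contains Lemma~\ref{lemma-quad}. We prove
Theorem~\ref{thm-main} in Section~\ref{sec:main} and Corollary~\ref{cor-flow} in
Section~\ref{sec:flow}.

\section{Auxiliary results}\label{sec:aux}
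Graphs are finite and simple unless they are called multigraphs. From now on, a
\emph{coloring} is any map to $\{1,2,3\}$, and it is \emph{proper} if no edge is monochromatic.
If $\psi$ is a coloring of some vertices of~$G$, then $\mu(G,\psi)$ is the least number of
monochromatic edges in a coloring of~$G$ that extends~$\psi$.

Surfaces are compact and connected. The components of the boundary are \emph{cuffs}, and to
\emph{cap} a cuff is to glue a disk to it. A surface~$\Sigma$ of Euler genus~$g$ with $b$ cuffs
has Euler characteristic $\chi(\Sigma)=2-g-b$. Embeddings need not be cellular. The
\emph{length} $\abs{f}$ of a face~$f$ is the total length of its boundary walks, and a
\emph{$4$-face} is a face that is an open disk bounded by a $4$-cycle.

We use some standard facts about surfaces; see~\cite{mt} for background. A contractible simple
closed curve bounds a disk. A connected graph that avoids the cuffs and has only contractible
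cycles is contained in a disk. If a non-empty multigraph with $n$ vertices, $m$ edges and $q$
components is embedded with $\phi$ faces in a closed surface of Euler genus~$g$, then
\begin{equation}\label{eq-euler}
n-m+\phi\ge 1+q-g.
\end{equation}
In particular, $m\le 2n+2g$ for triangle-free graphs.

We need the following results about plane graphs.

\begin{theorem}[Grötzsch~\cite{grotzsch}, Aksenov~\cite{aksenov}]\label{thm-grotzsch}
Every planar graph with at most three triangles has a proper coloring. If the outer face of a
triangle-free plane graph~$G$ is bounded by a cycle of length at most~$5$, then every proper
coloring of this cycle extends to a proper coloring of~$G$.
\end{theorem}

\begin{theorem}[Gimbel and Thomassen~\cite{gt}]\label{thm-six}
Let the outer face of a triangle-free plane graph~$G$ be bounded by a cycle $C=c_1\dotso c_6$.
A proper coloring $\psi$ of $G[V(C)]$ extends to a proper coloring of~$G$, unless
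$\psi(c_i)=\psi(c_{i+3})$ for every $i\in\{1,2,3\}$.
\end{theorem}

\begin{theorem}[Thomassen~\cite{thom-list}]\label{thm-list}
Let $G$ be a plane graph of girth at least~$5$, and let $S$ be an independent set of vertices
incident with the outer face. If the vertices of~$S$ have lists of size two and all other
vertices have lists of size three, then $G$ has a proper coloring from these lists.
\end{theorem}

When only three colors are involved, $4$-cycles can be allowed in Theorem~\ref{thm-list}. The
reduction is standard; Dvořák and Sereni~\cite[Section~5]{ds} use it in the case where all
lists of size two are equal.

\begin{lemma}\label{lemma-list}
Let $G$ be a triangle-free plane graph, and let $S$ be an independent set of vertices incident
with the outer face. If one color is forbidden at each vertex of~$S$, then $G$ has a proper
coloring that avoids the forbidden colors.
\end{lemma}
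\begin{proof}
We use induction on $\abs{V(G)}$. If a cycle of length at most~$5$ has vertices in its
interior, then we delete them, color the rest by induction, and apply
Theorem~\ref{thm-grotzsch}. So assume that there is no such cycle. By Theorem~\ref{thm-list},
we may assume that $G$ has a $4$-cycle $v_1v_2v_3v_4$, and its interior is then a face. As $S$
is independent, we may choose the labels so that $v_1,v_3\notin S$. There is no path
$v_1xyv_3$, for otherwise one of the $5$-cycles $v_1xyv_3v_2$ and $v_1xyv_3v_4$ would have $v_4$
or~$v_2$ in its interior. Identify $v_1$ with~$v_3$ across the face and suppress parallel
edges. The new graph is triangle-free, and $S$ is still an independent set on its outer face,
so the induction hypothesis gives the required coloring.
\end{proof}

\begin{lemma}\label{lemma-onebad}
Let the outer face of a triangle-free plane graph~$G$ be bounded by a cycle~$C$ of length at
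most~$5$. Every coloring of~$C$ with at most one monochromatic edge extends to~$G$ with no
further monochromatic edge.
\end{lemma}
\begin{proof}
Subdivide the monochromatic edge, if there is one, and give the new vertex a color different
from that of its neighbors. The outer cycle is now induced and properly colored. If its length
is at most~$5$, then Theorem~\ref{thm-grotzsch} applies. Otherwise, it has length~$6$ and two
vertices at distance two on it have the same color. This excludes the exceptional coloring of
Theorem~\ref{thm-six}.
\end{proof}

\begin{lemma}\label{lemma-annulus}
A graph embedded in the annulus with no contractible triangle has a proper coloring.
\end{lemma}
\begin{proof}
Cap both cuffs. If some triangle has vertices on both sides, then we color the two sides, each
together with the triangle, by induction, and permute the colors on one side so that the
colorings agree. Otherwise, every triangle bounds a face that contains one of the two caps.
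There are then at most two triangles, and Theorem~\ref{thm-grotzsch} applies.
\end{proof}

For bipartite graphs, we use the following result.

\begin{theorem}[Alon and Tarsi~\cite{at}]\label{thm-at}
If a bipartite graph is oriented and the list of each vertex is larger than its outdegree,
then the graph has a proper coloring from these lists.
\end{theorem}

Finally, we rely on two theorems of Dvořák, Král' and Thomas.

\begin{theorem}[{\cite[Theorem~1.4]{dkt4}}]\label{thm-vertices}
There is a constant $\beta$ such that every triangle-free graph of Euler genus~$g$ has a set of
at most $\beta g$ vertices whose deletion leaves a $3$-colorable graph.
\end{theorem}

\begin{theorem}[{\cite[Lemma~5.2]{dkt6}, restated as \cite[Theorem~2.1]{dkt7}}]\label{thm-dkt}
There is a constant $\kappa$ with the following property. Let $G$ be a triangle-free graph
embedded, with no non-contractible $4$-cycle, in a surface of Euler genus~$g$ with non-empty
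boundary. Suppose that every cuff is a cycle of~$G$, and let $B$ be the union of these cycles.
Then $G$ has a subgraph $H\supseteq B$ such that
\begin{itemize}
\item[\textrm{(i)}] the faces of $H$ other than $4$-faces have total length at most
$\kappa(\abs{E(B)}+g)$; and
\item[\textrm{(ii)}] for every face $h$ of~$H$, every proper coloring of the boundary of~$h$
extends to a proper coloring of the part of~$G$ drawn in the closure of~$h$.
\end{itemize}
\end{theorem}

In the cited papers, (i) is expressed through weights. Each face~$h$ of~$H$ receives a
non-negative weight, which is at least $\abs{h}/6000$ unless $h$ is a $4$-face. The total weight
is at most $\abs{E(B)}+\eta(120g+48b)$, where $\eta$ is an absolute constant and
$b\le\abs{E(B)}$ is the number of cuffs. This gives the form stated here.

\section{Ground work in the disk}\label{sec:disk}
We first solve Problem~\ref{prob} when the precolored vertices bound a disk.

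\begin{lemma}\label{lemma-disk}
Let the outer face of a triangle-free plane graph~$G$ be bounded by a cycle~$C$ of
length~$\ell$. If $\psi$ is a coloring of $V(C)$ under which no edge of~$C$ is monochromatic,
then $\mu(G,\psi)\le 7\ell$.
\end{lemma}
\begin{proof}
Set $p(4)=p(5)=0$, $p(6)=6$ and $p(\ell)=7(\ell-6)$ for $\ell\ge7$. Then $p(\ell)\ge\ell$ for
$\ell\ge 6$, and
\begin{align}
p(a)+p(b)+1&\le p(a+b-4)&&\text{for $a,b\ge5$,}\label{eq-p2}\\
p(a)+p(b)&= p(a+b-6)&&\text{for $a,b\ge7$.}\label{eq-p3}
\end{align}
We show that $\mu(G,\psi)\le p(\ell)$. Consider a counterexample with $\ell$ minimum and,
subject to this, with the fewest vertices. Theorem~\ref{thm-grotzsch} gives $\ell\ge6$.
A \emph{link} is a path with both ends on~$C$ and no other vertex or edge in~$C$. Its
\emph{span} is the distance in~$C$ between its ends.

\claim{cl-links}{There is no link of length one or two, and every link of length three has span
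at most two.}

A link splits $G$ into two plane graphs. Suppose first that it has length two and span at
least three, or length three and span at least four. Color its inner vertices so that the link
is properly colored. Both parts have outer cycles shorter than~$C$, and \eqref{eq-p2}
or~\eqref{eq-p3} gives a contradiction. A link of length one has span at least three. We
subdivide it and argue in the same way, the term~$1$ in~\eqref{eq-p2} paying for the link
itself.

A link of length two cannot have span one. So it remains to exclude a link whose length
$j\in\{2,3\}$ equals its span. Let $c_0\dotso c_j$ be a subpath of~$C$ joining its ends, and give
the vertices of the link the colors $\psi(c_0),\dotsc,\psi(c_j)$ in this order. This coloring
extends properly to the part bounded by the link and $c_0\dotso c_j$. For $j=2$, this follows
from Theorem~\ref{thm-grotzsch}. For $j=3$, it follows from Theorem~\ref{thm-six}, because
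$c_0c_3$ is not an edge and each of the other two pairs of opposite vertices receives two
different colors. The other part has an outer cycle of length~$\ell$ and fewer vertices
than~$G$, so it can be colored with at most $p(\ell)$ monochromatic edges. This contradiction
proves~\ref{cl-links}.

Let $S$ be the set of vertices outside $V(C)$ that have a neighbor on~$C$.
By~\ref{cl-links}, this neighbor is unique. Each edge $e$ of~$G[S]$ is therefore the middle
edge of a unique link~$P_e$ of length three. Together with a subpath of~$C$ of length one or
two, $P_e$ bounds an open disk~$\Delta_e$.

Let $e$ and $e'$ be distinct edges of~$G[S]$. The links $P_e$ and~$P_{e'}$ share at most one
vertex outside~$C$, and if they do, then they also share the edge from this vertex to~$C$.
Hence they do not cross. Moreover, the closures of $\Delta_e$ and $\Delta_{e'}$ together contain
at most four edges of~$C$, so they do not cover~$C$. It follows that $\Delta_e$
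and~$\Delta_{e'}$ are nested or disjoint.

Let $Z$ be the set of edges~$e$ for which $\Delta_e$ is inclusion-wise maximal. These disks are
disjoint and each is incident with an edge of~$C$, so $\abs{Z}\le\ell$. Obtain $G'$ from~$G$ by
deleting $V(C)$, the edges of~$Z$, and everything drawn in the disks $\Delta_e$ with $e\in Z$.
Every edge of $G[S]$ has been deleted, so $S\cap V(G')$ is an independent set on the outer face
of~$G'$. By Lemma~\ref{lemma-list}, we can color $G'$ properly so that each vertex of
$S\cap V(G')$ avoids the color of its neighbor on~$C$. For each $e\in Z$, the boundary
of~$\Delta_e$ has length at most~$5$ and no monochromatic edge except possibly~$e$.
Lemma~\ref{lemma-onebad} extends the coloring into these disks. Thus
$\mu(G,\psi)\le\abs{Z}\le\ell\le p(\ell)$, a contradiction.
\end{proof}

\section{Graphs in which nearly all faces are \texorpdfstring{$4$}{4}-faces}\label{sec:quad}

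\begin{lemma}\label{lemma-quad}
There is a constant $c_1$ with the following property. Let $H$ be a triangle-free graph
embedded in a closed surface of Euler genus~$g$. Let $Y$ be a non-empty set of vertices such
that every face incident with no vertex of~$Y$ is a $4$-face. Then
$\mu(H,\psi)\le c_1(g+\abs{Y})$ for every coloring $\psi$ of~$Y$.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm-vertices}, after adding at most $\beta g$ arbitrarily colored vertices
to~$Y$, we may assume that $H-Y$ is $3$-colorable. Set $N=g+\abs{Y}$.

Call a face of~$H$ \emph{free} if it is incident with no vertex of~$Y$. Let $\mathcal Z$ be the
cycle space of $H-Y$ over $\mathrm{GF}(2)$. For a set~$Q$ of free faces, let
$\partial Q\in\mathcal Z$ be the sum of their boundaries, that is, the set of edges with a face
of~$Q$ on exactly one side. These sums form a subspace~$\mathcal F$ of~$\mathcal Z$. Since the
surface is connected and some face is not free, $\partial Q$ is non-empty whenever $Q$ is. So
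$\dim\mathcal F$ is the number of free faces. Every other face of $H-Y$ contains a vertex
of~$Y$, and \eqref{eq-euler} yields
\begin{equation}\label{eq-dim}
\dim(\mathcal Z/\mathcal F)\le N.
\end{equation}

Let $R$ be an inclusion-wise minimal independent set of $H-Y$ such that $H-Y-R$ is bipartite.
Such a set exists because $H-Y$ is $3$-colorable. Set $W=V(H)\setminus(Y\cup R)$, and fix a
bipartition $(W_1,W_2)$ of~$H[W]$. By minimality, for each $r\in R$ there is an odd cycle $C_r$
in $H-Y$ that meets $R$ exactly in~$r$.

For $K\subseteq R$ and $D\in\mathcal Z$, let $\lambda_K(D)\in\mathrm{GF}(2)$ be the parity of
the number of edges of~$D$ between $K$ and~$W_1$. The edges of $H-Y$ that do not join $R$
to~$W_1$ are exactly the edges of the cut between $R\cup W_1$ and~$W_2$. Hence $\lambda_R(D)$ is
the parity of~$\abs{D}$. In particular,
\begin{equation}\label{eq-lambda}
\lambda_R\text{ vanishes on }\mathcal F,\qquad\text{and}\qquad
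\lambda_{\{r\}}(C_r)=1\text{ for every }r\in R.
\end{equation}

Whenever two vertices of~$R$ lie on a common free face, they are opposite on it; join them by a
\emph{diagonal} drawn in this face. Each face contains at most one diagonal. The vertex sets of
the components of the multigraph formed by $R$ and the diagonals are the \emph{clusters}.

\claim{cl-clusters}{There are at most $N$ clusters.}

Let $K$ be a cluster and let $D$ be the boundary of a free face. Either $D$ avoids~$K$, or all
its vertices in~$R$ belong to~$K$, in which case $\lambda_K(D)=\lambda_R(D)$. In both cases,
$\lambda_K(D)=0$. Thus $\lambda_K$ is a linear form on $\mathcal Z/\mathcal F$. Since
$\lambda_K(C_r)=1$ exactly when $r\in K$, the forms given by the clusters are linearly
independent. Now \ref{cl-clusters} follows from~\eqref{eq-dim}.

Let $R_1$ be the set of vertices of~$R$ that have a neighbor in~$Y$.

\claim{cl-R1}{We have $\abs{R_1}\le 2N$.}

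Let $\mathcal T$ consist of the sets $T\subseteq R_1$ such that
$\sum_{r\in T}C_r\in\mathcal F$. This is a subspace of $\mathrm{GF}(2)^{R_1}$, and
$\dim\mathcal T\ge\abs{R_1}-N$ by~\eqref{eq-dim}. We show that $\abs{T\cap T'}$ is even for all
$T,T'\in\mathcal T$. Then $\mathcal T$ is contained in its orthogonal complement, so
$\dim\mathcal T\le\abs{R_1}/2$, and \ref{cl-R1} follows.

Write $\sum_{r\in T}C_r=\partial Q$ and $\sum_{r\in T'}C_r=\partial Q'$. As we go around a vertex
$r\in R$ in~$H$, membership of the current face in~$Q$ changes exactly at the edges
of~$\partial Q$. These are the two edges of~$C_r$ at~$r$ if $r\in T$, and there are none
otherwise. The same holds for $Q'$ and~$T'$. If $r\in R_1$, then we can start at an edge
from~$r$ to~$Y$, whose incident faces belong to neither $Q$ nor~$Q'$. Consequently,
\begin{itemize}
\item if $r\in T\cap T'$, then $Q$ and $Q'$ contain the same faces at~$r$;
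\item if $r$ lies in exactly one of $T$ and $T'$, then one of $Q$ and $Q'$ contains no face
at~$r$; and
\item if $r\in R\setminus(T\cup T')$, then each of $Q$ and $Q'$ contains all or none of the
faces at~$r$.
\end{itemize}
So the edges of $\partial(Q\cap Q')$ at~$r$ are the two edges of~$C_r$ in the first case, and
there are none in the other two cases. By~\eqref{eq-lambda},
\[0=\lambda_R\bigl(\partial(Q\cap Q')\bigr)=\sum_{r\in T\cap T'}\lambda_{\{r\}}(C_r)
=\abs{T\cap T'}\bmod 2.\]
This proves~\ref{cl-R1}.

Let $S$ be the set of vertices of~$W$ with a neighbor in~$R$. For $U\subseteq W$, let $E_U$ be
the set of edges with one end in~$U$ and the other in $U\cup Y$.

\claim{cl-hall}{For every $U\subseteq W$, we have $\abs{E_U}+\abs{U\cap S}\le 2\abs{U}+5N$.}

Add to~$H$ a spanning tree of diagonals in each cluster and contract these trees, keeping
parallel edges. Each free face that received a diagonal becomes two faces of length two. So
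every face of odd length in the resulting multigraph~$H'$ is incident with~$Y$. Let $M$ be the
subgraph of~$H'$ whose vertices are the clusters and the elements of $U\cup Y$, and whose edges
are those of~$E_U$ together with one edge from each vertex of $U\cap S$ to a cluster. Then $M$
is simple. As $H$ is triangle-free, each triangle of~$M$ consists of a cluster and two vertices
of~$U$.

We may assume that $M$ has at least two edges, so that all its faces have length at least
three. A face~$f$ of length three is bounded by a triangle and possibly some isolated vertices.
The lengths of the faces of~$H'$ contained in~$f$ have an odd sum, so one of these faces is
incident with a vertex $y\in Y$. The vertex~$y$ is not on the triangle. Hence it is isolated
in~$M$, and $f$ is the only face of~$M$ incident with it. Thus $M$ has at most $\abs{Y}$ faces of
length three, and at most $\abs{E(M)}/2+\abs{Y}/4$ faces in total. By \eqref{eq-euler}
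and~\ref{cl-clusters},
\[\abs{E(M)}\le 2\abs{V(M)}+2g+\abs{Y}/2\le 2\abs{U}+2N+2g+\tfrac52\abs{Y}\le 2\abs{U}+5N,\]
which is~\ref{cl-hall}.

By~\ref{cl-hall} and the deficiency version of Hall's theorem, all but at most $5N$ edges
of~$E_W$ can be assigned to one of their ends in~$W$ so that each vertex of~$S$ receives at most
one edge and each vertex of $W\setminus S$ at most two. Color $Y$ according to~$\psi$, and give
color~$3$ to all of~$R$. For $w\in W$, start with the list $\{1,2,3\}$, remove color~$3$ if
$w\in S$, and remove $\psi(y)$ for each edge $wy$ with $y\in Y$ that is assigned to~$w$. Direct
each assigned edge of~$H[W]$ away from the vertex that received it. Every list is larger than
the corresponding outdegree. So Theorem~\ref{thm-at} colors $W$ from these lists with no
assigned edge monochromatic.

Every monochromatic edge of~$H$ is now an unassigned edge of~$E_W$ or an edge of
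$H[Y\cup R_1]$. By~\ref{cl-R1}, this last graph has at most $2(\abs{Y}+2N)+2g=6N$ edges. In
total, at most $11N$ edges are monochromatic.
\end{proof}

\section{Linearly many edges suffice on every surface}\label{sec:main}
A \emph{piece} is a triple $P=(G,\Sigma,\psi)$ such that
\begin{itemize}
\item $G$ is a graph embedded, with no contractible triangle, in a surface $\Sigma$ with
non-empty boundary;
\item every cuff of $\Sigma$ is a cycle of~$G$ of length at least~$5$; and
\item $\psi$ is a proper coloring of the union $B$ of these cycles.
\end{itemize}
Set $\mu(P)=\mu(G,\psi)$ and $\ell(P)=\abs{E(B)}$. Set $\tau(P)=0$ if $\Sigma$ is a disk, and
$\tau(P)=1-24\chi(\Sigma)$ otherwise. Note that $\tau(P)$ is a non-negative integer and is at
least the Euler genus of~$\Sigma$. A \emph{neck} of~$P$ is a non-contractible cycle of~$G$ of
length at most four. We bound $\mu(P)$ first when there is no neck, next when all necks
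meet~$B$, and then in general.

All three steps use the usual operation of cutting along a subgraph. Let $J$ be a graph without
isolated vertices such that $B\subseteq J\subseteq G$. Call its vertices and edges outside~$B$
\emph{new}, and suppose that there are $v$ new vertices and $m$ new edges. Fix any extension
of~$\psi$ to~$V(J)$. Cutting along~$J$ turns each face~$f$ of~$J$ into a surface~$\Sigma_f$ with a
graph drawn in it, and each new edge gives rise to two boundary edges in total. Subdivide each
of these twice, and color the subdividing vertices so that all cuffs are properly colored.
Let $P_f$ be the resulting triple.

The graph of~$P_f$ is simple, and every cycle through a subdividing vertex has length at least
five. A cycle of length at most four in~$P_f$ therefore projects to a cycle of the same length
in~$G$ that has no new edge. It follows that $P_f$ is a piece. We have
\begin{equation}\label{eq-cut}
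\mu(P)\le m+\sum_f\mu(P_f),\qquad \sum_f\ell(P_f)=\ell(P)+6m,
\end{equation}
and $\sum_f\chi(\Sigma_f)=\chi(\Sigma)+m-v$. The graph~$J$ has at most $m+1$ faces. So, if
$\delta$ of them are disks, then
\begin{equation}\label{eq-tau}
\sum_f\tau(P_f)\le m+1-24\bigl(\chi(\Sigma)+m-v-\delta\bigr)\le\tau(P)+m-24(m-v-\delta).
\end{equation}
If $m\ge1$, then $v\le 2m$ and $\delta\le 2m$. Hence we always have
\begin{equation}\label{eq-crude}
\sum_f\tau(P_f)\le\tau(P)+73m.
\end{equation}

We say that $J$ is \emph{grounded} if each of its components contains a cuff or a
non-contractible cycle.

\begin{lemma}\label{lemma-grounded}
Let $f$ be a face of a grounded subgraph~$J$. If $f$ is not a disk, then it contains a closed
curve that is non-contractible in~$\Sigma$. Moreover, every neck of~$P_f$ projects to a neck
of~$P$ with no new edge.
\end{lemma}
\begin{proof}
Suppose that a simple closed curve in~$f$ bounds a disk in~$\Sigma$. This disk contains no
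component of~$J$, so it lies in~$f$. Thus a simple closed curve that is non-contractible in~$f$
is non-contractible in~$\Sigma$. This gives the first assertion. For the second, push the neck
slightly into the interior of~$\Sigma_f$.
\end{proof}

\begin{lemma}\label{lemma-noneck}
There is a constant $c_2\ge1$ such that $\mu(P)\le c_2(\ell(P)+7\tau(P))$ for every piece~$P$
without necks.
\end{lemma}
\begin{proof}
Let $P=(G,\Sigma,\psi)$, write $\ell=\ell(P)$ and $\tau=\tau(P)$, and let $g\le\tau$ be the Euler
genus of~$\Sigma$. We use induction on~$\tau$. The graph~$G$ is triangle-free. Let $G^-$ be
obtained from it by deleting the edges outside~$B$ with both ends in~$B$; there are at most
$2\ell+2g$ of them. Choose a subgraph $H\supseteq B$ of~$G^-$ that satisfies (i) and~(ii) of
Theorem~\ref{thm-dkt} for~$G^-$, with as few components as possible.

\claim{cl-H}{The graph $H$ is grounded.}

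Otherwise, some component~$D$ of~$H$ avoids $B$ and lies in a disk, so it has a proper coloring
by Theorem~\ref{thm-grotzsch}. Deleting $D$ merges the faces incident with it into one face.
This face satisfies~(ii), as we can first color~$D$ and then extend into the old faces. Its
boundary walks come from old faces with disconnected boundary, and these were already counted
in~(i). Hence $H-V(D)$ contradicts the choice of~$H$, which proves~\ref{cl-H}.

Let $F$ be the union of~$B$ and the boundaries of the faces of~$H$ that are not disks. Obtain $J$
from~$F$ by deleting vertices outside~$B$ of degree at most two, one at a time, for as long as
possible.

Suppose first that $J=B$. By \ref{cl-H} and Lemma~\ref{lemma-grounded}, this is always the case
when $\Sigma$ is a disk. Restoring the deleted vertices in reverse order, we extend $\psi$ to a
proper coloring of~$F$. Let $Y$ consist of~$V(B)$ and the vertices incident with faces of~$H$
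other than $4$-faces. Then $V(F)\subseteq Y$ and $\abs{Y}\le\ell+\kappa(\ell+g)$. Extend the
coloring of~$F$ arbitrarily to~$Y$, cap all cuffs, and apply Lemma~\ref{lemma-quad}. We obtain
a coloring of~$H$ that is proper on~$F$ and has $t\le c_1(g+\abs{Y})$ monochromatic edges.

By~(ii), this coloring extends properly into each face of~$H$ whose boundary has no
monochromatic edge. All other faces are disks, and their total length is at most
$\kappa(\ell+g)+8t$. Cut each such face~$h$ open and subdivide every edge of its boundary twice,
so that the boundary can be colored properly. Lemma~\ref{lemma-disk} then extends the coloring
into~$h$ with at most $21\abs{h}$ further monochromatic edges. Altogether,
\[\mu(P)\le 2\ell+2g+t+21\bigl(\kappa(\ell+g)+8t\bigr)\le c_2(\ell+g)\]
for a constant $c_2\ge1$ that depends only on $\kappa$ and~$c_1$. We fix this value of~$c_2$.

Suppose now that $J\ne B$. With the notation introduced for cutting, $m\ge1$, every new vertex
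has degree at least three in~$J$, and no new edge has both ends in~$B$. Every new edge is
incident with a face of~$H$ that is not a disk. So \ref{cl-H} and Lemma~\ref{lemma-grounded} give
the following.

\claim{cl-side}{On at least one side of each new edge, there is a face of~$J$ that contains a
closed curve that is non-contractible in~$\Sigma$.}

This implies that $J$ is grounded. Indeed, if a component of~$J$ avoided~$B$ and lay in a disk,
then by~\ref{cl-side} all its edges would be incident with its outer face in that disk. But an
outerplanar graph has a vertex of degree at most two.

Let $a$ be the number of new edges with an end in~$B$. Counting degrees gives $v\le(2m-a)/3$.
Give weight $1/2$ to each of these $a$ edges, and weight $1/4$ to every other new edge.
By~\ref{cl-side}, each new edge occurs at most once in total on the boundary walks of the faces
of~$J$ that are disks. If such a walk avoids~$B$, then it has at least four edges. If it
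meets~$B$, then it also leaves~$B$, since $\Sigma$ is not a disk; so it contains two new edges
with an end in~$B$. In either case, its weight is at least one. Therefore $\delta\le(m+a)/4$, and
\[m-v-\delta\ge m-\frac{2m-a}{3}-\frac{m+a}{4}=\frac{m+a}{12}\ge\frac{m}{12}.\]
Cut the original piece~$P$ along~$J$. By~\eqref{eq-tau}, we have $\sum_f\tau(P_f)\le\tau-m$, and
by Lemma~\ref{lemma-grounded}, no piece~$P_f$ has a neck. The induction hypothesis
and~\eqref{eq-cut} yield
\[\mu(P)\le m+c_2\bigl(\ell+6m+7(\tau-m)\bigr)\le c_2(\ell+7\tau).\qedhere\]
\end{proof}

\begin{lemma}\label{lemma-touch}
Set $c_3=519c_2$. If every neck of a piece~$P$ meets a cuff, then
$\mu(P)\le c_3(\ell(P)+28\tau(P))$.
\end{lemma}
\begin{proof}
Let $P=(G,\Sigma,\psi)$, $\ell=\ell(P)$ and $\tau=\tau(P)$. We use induction on~$\tau$. By
Lemma~\ref{lemma-noneck}, we may assume that $P$ has a neck, so $\Sigma$ is not a disk. An
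\emph{ear} is a path of length at least one that meets $B$ exactly in its ends, or a cycle that
meets $B$ in exactly one vertex.

Cutting along the union of~$B$ and an ear amounts to cutting $\Sigma$ along an arc, which raises
the total Euler characteristic by one. Hence $\sum_f\tau(P_f)\le\tau-1$, unless the ear separates
$\Sigma$ into two parts one of which is a disk. Suppose that the inequality holds for an ear of
length at most four. By Lemma~\ref{lemma-grounded}, every neck of a resulting piece projects to
a neck of~$P$, and so meets a cuff. The induction hypothesis and~\eqref{eq-cut} give
\[\mu(P)\le 4+c_3\bigl(\ell+24+28(\tau-1)\bigr)\le c_3(\ell+28\tau).\]
We may thus assume that every ear of length at most four cuts off a disk. In particular, its
ends lie on one cuff, and it is homotopic, with its ends fixed, to a walk in this cuff.

Let $K$ be a neck that meets a cuff~$C$. Then $K$ consists of such ears and of edges of~$C$, so
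it becomes contractible when $C$ is capped. In the capped surface, which is not a sphere, $K$
bounds a unique open disk~$\Delta(K)$. This disk contains the interior of the cap, because $K$
is non-contractible in~$\Sigma$. For each cuff~$C$ that meets a neck, choose a neck~$K_C$ that
meets~$C$ with $\Delta(K_C)$ inclusion-wise maximal. Let $J$ be the union of~$B$ and the chosen
necks. It is grounded and has $m\le\ell$ new edges.

\claim{cl-none}{For every face $f$ of~$J$, the piece $P_f$ has no neck.}

Suppose that it has one. By Lemma~\ref{lemma-grounded}, this neck projects to a neck~$K$ of~$P$
with no new edge, and $K$ meets some cuff~$C$. As cuffs have length at least five, $K_C$ has a
new edge, so $K\ne K_C$. The graph $C\cup K_C$ is connected, and hence its faces inside
$\Delta(K_C)$ are disks. Since $f$ contains a curve that is non-contractible in~$\Sigma$, it lies
outside~$\Delta(K_C)$. So $K$, which lies in the closure of~$f$, is disjoint from~$\Delta(K_C)$.
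As $\Delta(K_C)$ is connected and contains the interior of the cap, it is a proper subset
of~$\Delta(K)$. This contradicts the choice of~$K_C$ and proves~\ref{cl-none}.

Lemma~\ref{lemma-noneck}, \eqref{eq-cut} and~\eqref{eq-crude} now give
\[\mu(P)\le\ell+c_2\bigl(7\ell+7(\tau+73\ell)\bigr)\le c_3(\ell+28\tau).\qedhere\]
\end{proof}

It remains to deal with the necks that avoid the cuffs. There may be many of them, but most lie
in annuli that can be colored properly beforehand.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Set $k=\abs{X}$. If $g=k=0$, then Theorem~\ref{thm-grotzsch} applies. Otherwise, at the expense of
doubling the constant, we may assume that $k\ge1$. For each $x\in X$, add a $5$-cycle through~$x$
and four new vertices, so that these cycles bound disjoint disks whose interiors avoid~$G$.
Remove the interiors of the disks, and extend the precoloring to a proper coloring of the added
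cycles. We obtain a piece~$P$ on a surface~$\Sigma$ with $\chi(\Sigma)=2-g-k$, such that
$\ell(P)=5k$ and $\tau(P)\le24(g+k)$. It suffices to show that $\mu(P)=O(g+k)$.

Let $\mathcal N$ be a maximal family of pairwise vertex-disjoint necks that avoid~$B$. By
Lemma~\ref{lemma-touch}, we may assume that it is non-empty. Cutting $\Sigma$ along these necks
produces surfaces that we call \emph{segments}. Their Euler characteristics sum to
$\chi(\Sigma)$. No segment is a disk, because necks are non-contractible and $\Sigma$ has
non-empty boundary. A \emph{tube} is a segment that is an annulus bounded by two distinct
two-sided members of~$\mathcal N$. Let $\mathcal N_0$ be obtained from~$\mathcal N$ by removing the
necks that have a tube on both sides.

\claim{cl-N0}{We have $\abs{\mathcal N_0}\le7(g+k)$.}

At most $g$ members of~$\mathcal N$ are one-sided. Every other member of~$\mathcal N_0$ is a cuff
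of a segment that is not a tube, so we count such cuffs. A segment of Euler characteristic
$\chi<0$ has at most $2-\chi\le-3\chi$ cuffs, and so these segments have at most $3(g+k)$ cuffs
in total. At most $g$ segments are Möbius bands. The two cuffs of an annular segment cannot come
from the same neck, as $\Sigma$ would then have no boundary. So an annular segment that is not a
tube has a cuff that comes from~$B$ or from a one-sided neck, and there are at most $g+k$ such
segments. Thus $\abs{\mathcal N_0}\le g+3(g+k)+g+2(g+k)$, which gives~\ref{cl-N0}.

Glue the tubes along the necks of $\mathcal N\setminus\mathcal N_0$. They cannot close up
cyclically, again because $\Sigma$ is connected and has non-empty boundary. So they form pairwise
disjoint closed annuli that avoid~$B$, each bounded by two members of~$\mathcal N_0$. By
Lemma~\ref{lemma-annulus}, we can properly color the subgraphs drawn in these annuli.

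Let $J$ be the union of~$B$ and the members of~$\mathcal N_0$. It is grounded and has
$m\le28(g+k)$ new edges. Cut $P$ along~$J$, using a coloring of~$V(J)$ that agrees with the
colorings of the annuli. If a face~$f$ of~$J$ is the interior of one of the annuli, then
$\mu(P_f)=0$. Every other face~$f$ is the interior of a segment, and so avoids $B$ and all members
of~$\mathcal N$. A neck of~$P_f$ projects to a neck of~$P$ by Lemma~\ref{lemma-grounded}. By the
maximality of~$\mathcal N$, the projection meets~$B$ or a member of~$\mathcal N$. Hence the neck
meets a cuff of~$\Sigma_f$, and Lemma~\ref{lemma-touch} applies to~$P_f$. By \eqref{eq-cut}
and~\eqref{eq-crude},
\[\mu(P)\le m+c_3\bigl(\ell(P)+6m+28(\tau(P)+73m)\bigr)=O(g+k).\qedhere\]
\end{proof}

Theorem~\ref{thm-edges} follows by taking $X=\varnothing$ and deleting the monochromatic edges.

\section{Flows with few zeros}\label{sec:flow}
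A \emph{$3$-flow} in an oriented multigraph is a circulation with values in $\{0,\pm1,\pm2\}$. By
a theorem of Tutte~\cite{tutte}, every circulation with values in~$\mathbb Z_3$ has the same
support as some $3$-flow. We obtain such a circulation from a coloring of the dual. Some care
is needed, as the dual may have loops and parallel edges.

\begin{proof}[Proof of Corollary~\ref{cor-flow}]
Embed the given multigraph~$G$ cellularly in the orientable surface of genus~$\gamma$, set
$g=2\gamma$, and let $G^*$ be the dual multigraph. Let $D$ be a subgraph of~$G^*$ with at least
two faces. Each face of~$D$ contains a non-empty proper subset of~$V(G)$, and the edges of~$G$
leaving this subset cross the boundary of the face. So every face of~$D$ has length at least
four. In particular, $G^*$ has no contractible cycle of length one, two or three, and no two
disjoint loops of~$G^*$ bound an annulus. Together with~\eqref{eq-euler}, which also covers the
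case of a single face, this shows that
\begin{equation}\label{eq-dual}
\abs{E(D)}\le2\abs{V(D)}+2g\qquad\text{for every subgraph $D$ of~$G^*$.}
\end{equation}

Choose one loop at each vertex of~$G^*$ that has a loop. These are disjoint non-contractible
simple closed curves, no two of which bound an annulus, so there are at most $3\gamma$ of them.
By~\eqref{eq-dual}, $G^*$ has at most $6\gamma+2g=5g$ loops in total. Next, let $D$ be formed by
the classes of parallel non-loop edges that have at least five members. Then
$\abs{V(D)}\le\frac25\abs{E(D)}$, and \eqref{eq-dual} gives $\abs{E(D)}\le10g$.

Delete the loops of~$G^*$ and keep one edge from each parallel class. The resulting graph has no
contractible triangle, so Theorem~\ref{thm-main} gives it a coloring~$\varphi$ with at most $cg$
monochromatic edges. In~$G^*$, at most $(4c+15)g$ edges are monochromatic under~$\varphi$.
Orient $G$ arbitrarily, and assign to each edge the color of the face on its left minus the color
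of the face on its right, modulo~$3$. These differences cancel around each vertex, so they form
a circulation with values in~$\mathbb Z_3$. It vanishes exactly on the edges dual to the
monochromatic edges of~$G^*$, and Tutte's theorem turns it into the required $3$-flow.
\end{proof}

\begin{thebibliography}{99}
\bibitem{aksenov} V.~A. Aksenov, On continuation of $3$-colouring of planar graphs (in Russian),
\emph{Diskret. Analiz} 26 (1974), 3--19.
\bibitem{at} N.~Alon and M.~Tarsi, Colorings and orientations of graphs, \emph{Combinatorica} 12
(1992), 125--134.
\bibitem{adpt} A.~Asadi, Z.~Dvořák, L.~Postle and R.~Thomas, Sub-exponentially many $3$-colorings
of triangle-free planar graphs, \emph{J. Combin. Theory Ser.~B} 103 (2013), 706--712.
\bibitem{ce} I.~Choi and L.~Esperet, Improper coloring of graphs on surfaces, \emph{J. Graph
Theory} 91 (2019); arXiv:1603.02841.
\bibitem{support} M.~DeVos, J.~McDonald, I.~Pivotto, E.~Rollová and R.~Šámal, $3$-flows with large
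support, \emph{J. Combin. Theory Ser.~B} 144 (2020); arXiv:1701.07386.
\bibitem{dkt4} Z.~Dvořák, D.~Král' and R.~Thomas, Three-coloring triangle-free graphs on surfaces
IV. Bounding face sizes of $4$-critical graphs, \emph{J. Combin. Theory Ser.~B} 150 (2021);
arXiv:1404.6356.
\bibitem{dkt6} Z.~Dvořák, D.~Král' and R.~Thomas, Three-coloring triangle-free graphs on surfaces
VI. $3$-colorability of quadrangulations, \emph{J. Combin. Theory Ser.~B} 164 (2024).
\bibitem{dkt7} Z.~Dvořák, D.~Král' and R.~Thomas, Three-coloring triangle-free graphs on surfaces
VII. A linear-time algorithm, \emph{J. Combin. Theory Ser.~B} 152 (2022); arXiv:1601.01197.
\bibitem{dp} Z.~Dvořák and L.~Postle, Triangle-free planar graphs with at most $64^{n^{0.731}}$
$3$-colorings, \emph{J. Combin. Theory Ser.~B} 156 (2022); arXiv:2108.12669.
\bibitem{ds} Z.~Dvořák and J.-S. Sereni, Do triangle-free planar graphs have exponentially many
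$3$-colorings?, \emph{Electron. J. Combin.} 24(3) (2017), \#P3.47.
\bibitem{gt} J.~Gimbel and C.~Thomassen, Coloring graphs with fixed genus and girth, \emph{Trans.
Amer. Math. Soc.} 349 (1997), 4555--4564.
\bibitem{grotzsch} H.~Grötzsch, Ein Dreifarbensatz für dreikreisfreie Netze auf der Kugel,
\emph{Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe} 8 (1959), 109--120.
\bibitem{kt} K.~Kawarabayashi and C.~Thomassen, From the plane to higher surfaces, \emph{J. Combin.
Theory Ser.~B} 102 (2012), 852--868.
\bibitem{ltwz} L.~M. Lovász, C.~Thomassen, Y.~Wu and C.-Q. Zhang, Nowhere-zero $3$-flows and modulo
$k$-orientations, \emph{J. Combin. Theory Ser.~B} 103 (2013), 587--598.
\bibitem{mt} B.~Mohar and C.~Thomassen, \emph{Graphs on Surfaces}, Johns Hopkins University Press,
2001.
\bibitem{thom-list} C.~Thomassen, $3$-list-coloring planar graphs of girth $5$, \emph{J. Combin.
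Theory Ser.~B} 64 (1995), 101--107.
\bibitem{thom-many} C.~Thomassen, Many $3$-colorings of triangle-free planar graphs, \emph{J.
Combin. Theory Ser.~B} 97 (2007), 334--349.
\bibitem{thom-counter} C.~Thomassen, Exponentially many $3$-colorings of planar triangle-free
graphs with no short separating cycles, \emph{J. Combin. Theory Ser.~B} 158 (2023).
\bibitem{tutte} W.~T. Tutte, A contribution to the theory of chromatic polynomials, \emph{Canad. J.
Math.} 6 (1954), 80--91.
\end{thebibliography}

\end{document}
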